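\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ISO}{ISO}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SA}[1]{\simeq^{\mathrm{SA}}_{#1}}
\newcommand{\Las}[1]{\simeq^{\mathrm{L}}_{#1}}
\newcommand{\ta}{\boldsymbol{a}}
\newcommand{\tb}{\boldsymbol{b}}
\newcommand{\tc}{\boldsymbol{c}}
\newcommand{\td}{\boldsymbol{d}}
\newcommand{\te}{\boldsymbol{e}}
\newcommand{\tp}{\boldsymbol{p}}
\newcommand{\tq}{\boldsymbol{q}}
\newcommand{\tu}{\boldsymbol{u}}

\title{Lasserre Hierarchy for Graph Isomorphism\\ and Sherali--Adams Solutions of Least Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
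\maketitle

\begin{abstract}
Roberson and Seppelt proved that, for graph isomorphism, level $3t$ of the Sherali--Adams hierarchy is at least as strong as level $t$ of the Lasserre hierarchy, and that level $3t-1$ is not. We give a short proof of both statements which uses only basic linear algebra. For the first, we show that a level-$3t$ Sherali--Adams solution of least norm already is a level-$t$ Lasserre solution. For the second, a trace computation shows that level $t$ of Lasserre counts $3t$-cliques, while an explicit solution shows that level $3t-1$ of Sherali--Adams cannot detect them.
\end{abstract}

\noindent\textbf{Keywords:} Lasserre hierarchy, Sherali--Adams hierarchy, graph isomorphism, doubly stochastic matrices

\section{Introduction}

This paper compares two hierarchies of relaxations of the graph isomorphism problem by working directly with their solutions.

Isomorphisms between graphs $G$ and $H$ are the $\{0,1\}$-solutions of a quadratic program $\ISO(G,H)$. It can be relaxed to the linear programs of Sherali and Adams~\cite{SA90} or to the semidefinite programs of Lasserre~\cite{Las01}. The former match the Weisfeiler--Leman algorithm in distinguishing power~\cite{AM13,Mal14,GO15}. The latter are at least as strong level by level~\cite{Lau03}, but also need linearly many levels to decide isomorphism~\cite{SSC14,OWWZ14}. Atserias and Fijalkow~\cite{AF23} discovered that the two hierarchies are equally strong up to a constant factor in the level. Their proof expresses the ellipsoid method in a counting logic, and they asked whether linear programming solutions can instead be strengthened to semidefinite ones directly.

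Roberson and Seppelt~\cite{RS24} determined the optimal factor. Building on work of Man\v{c}inska, Roberson, and Varvitsiotis~\cite{MRV20} on the first level, they translate Lasserre solutions into completely positive maps, these into isomorphisms of matrix algebras, and these into homomorphism indistinguishability over a graph class $\mathcal{L}_t$. They then bound the treewidth of the graphs in $\mathcal{L}_t$ and apply the characterisation of Sherali--Adams by homomorphism counts from graphs of bounded treewidth~\cite{Mal14,CFI92,Dvo10}. For optimality, they invoke Neuen's theorem~\cite{Neu24} that the classes of bounded treewidth are homomorphism distinguishing closed.

\subsection{Contributions}

We give a new proof of the main result of~\cite{RS24}. Write $G \SA{k} H$ and $G \Las{t} H$ for feasibility of the respective relaxations, which are defined in Section~\ref{sec:systems}.

\begin{theorem}[{Roberson and Seppelt \cite[Theorem~1.1]{RS24}}]\label{thm:main}
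Let $t \geq 1$. All graphs $G$ and $H$ satisfy
\[
G \SA{3t} H \implies G \Las{t} H \implies G \SA{t} H.
\]
Moreover, there are graphs $G$ and $H$ with $G \SA{3t-1} H$ and $G \not\Las{t} H$.
\end{theorem}

The proof uses none of the results or tools mentioned above. The second implication is immediate from the definitions. The first follows from a more precise statement, which provides a direct argument of the kind asked for in~\cite{AF23}.

\begin{theorem}\label{thm:least}
Let $t \geq 1$ and $G \SA{3t} H$. Among the level-$3t$ Sherali--Adams solutions, choose $y$ to minimise
\[
\sum_{g_1,\dots,g_{2t} \in V(G)} \ \sum_{h_1,\dots,h_{2t} \in V(H)} y_{\{g_1h_1,\dots,g_{2t}h_{2t}\}}^2 .
\]
Then $(y_I)_{|I| \leq 2t}$ is a level-$t$ Lasserre solution.
\end{theorem}

Since this solution is non-negative, Theorem~\ref{thm:main} also holds for the Lasserre hierarchy with non-negativity constraints, as it does in~\cite{RS24}. The further results of~\cite{RS24}, such as the characterisation in terms of $\mathcal{L}_t$, are neither used nor reproved here.

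\subsection{Techniques}

In Section~\ref{sec:upper}, the same entries of a solution are arranged in two ways: as a doubly stochastic matrix $X$ and as a symmetric moment matrix $M$. Minimality of $X$ leads to an identity $M^2 = NM$ with $N$ positive semidefinite, which rules out negative eigenvalues of $M$. The identity involves three $t$-tuples at a time, which explains the factor three. This argument is the main novelty, and it replaces the completely positive maps and matrix algebras of~\cite{MRV20,RS24}. It has classical precedents. Multiplying fractional isomorphisms by their transposes is standard, cf.~\cite{GO15}. Lemma~\ref{lem:columns} is a variant of a lemma of Tinhofer~\cite[Lemma~1]{Tin86} on the support of doubly stochastic matrices. The identity for $M^2$ is modelled on the averaging argument behind Schur's orthogonality relations.

In Section~\ref{sec:lower}, we keep the witness chosen in~\cite{RS24}, namely the $3t$-clique viewed as a triangle of $t$-tuples. The separating graphs are those of Cai, F\"urer, and Immerman~\cite{CFI92} over a complete graph, in the form given by Roberson~\cite{Rob22}; see~\cite{Fur17} for the case of $4$-cliques. That they fool Sherali--Adams is known~\cite{Neu24,Mal14}. We verify this by the familiar device of averaging over local isomorphisms, so that no pebble game is needed.

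\section{Preliminaries}

All graphs are finite and simple and have at least one vertex. Let $[k] \coloneqq \{1,\dots,k\}$.

\subsection{Linear Algebra}

All matrices are real. We write $\id$ for identity matrices, $\langle X, Y\rangle \coloneqq \tr(X^TY)$, and $\|X\|^2 \coloneqq \langle X,X\rangle$. A symmetric matrix $M$ is \emph{positive semidefinite}, written $M \succeq 0$, if it has no negative eigenvalue or, equivalently, is the Gram matrix of a family of vectors. This property is preserved under taking sums, principal submatrices, and tensor products with $\id$.

\begin{lemma}\label{lem:psd}
If $M$ is symmetric and $M^2 = NM$ for some $N \succeq 0$, then $M \succeq 0$.
\end{lemma}
\begin{proof}
If $Mv = \lambda v$ for a unit vector $v$ and $\lambda < 0$, then $0 < \lambda^2 = v^TNMv = \lambda\, v^TNv \leq 0$.
\end{proof}

\subsection{The Two Relaxations}\label{sec:systems}

Let $G$ and $H$ be graphs, and write $gh$ for the pair $(g,h) \in V(G) \times V(H)$. A set $I$ of such pairs is a \emph{partial isomorphism} if $g = g' \Leftrightarrow h = h'$ and $gg' \in E(G) \Leftrightarrow hh' \in E(H)$ for all $gh, g'h' \in I$. Both relaxations have real variables $y_I$ indexed by sets of pairs, and both use the equations
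\begin{align}
y_\emptyset &= 1, \label{eq:one}\\
y_I &= 0 && \text{if $I$ is not a partial isomorphism,} \label{eq:zero}\\
\sum_{h' \in V(H)} y_{I \cup \{gh'\}} = \sum_{g' \in V(G)} y_{I \cup \{g'h\}} &= y_I && \text{for all $g \in V(G)$ and $h \in V(H)$.} \label{eq:marg}
\end{align}
The levels are numbered as in~\cite{RS24}; see also~\cite{GRS25} for the linear system.

\begin{definition}\label{def:systems}
Let $k,t \geq 1$.
\begin{enumerate}
\item A \emph{level-$k$ Sherali--Adams solution} for $(G,H)$ is a non-negative family $(y_I)_{|I| \leq k}$ satisfying \eqref{eq:one} and \eqref{eq:zero}, as well as \eqref{eq:marg} for $|I| \leq k-1$. If there is one, write $G \SA{k} H$.
\item A \emph{level-$t$ Lasserre solution} for $(G,H)$ is a family $(y_I)_{|I| \leq 2t}$ satisfying \eqref{eq:one} and \eqref{eq:zero}, as well as \eqref{eq:marg} for $|I| \leq 2t-2$, such that $M_t(y) \coloneqq (y_{I \cup J})_{|I|,|J| \leq t} \succeq 0$. If there is one, write $G \Las{t} H$.
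\end{enumerate}
\end{definition}

The Sherali--Adams solutions have entries in $[0,1]$ by \eqref{eq:one} and \eqref{eq:marg}. Hence they form a rational polytope, and it makes no difference whether real or rational solutions are required.

For tuples $\ta \in V(G)^\ell$ and $\tb \in V(H)^\ell$, let $y(\ta,\tb) \coloneqq y_{\{a_1b_1,\dots,a_\ell b_\ell\}}$. Juxtaposition of tuples denotes concatenation. Iterating \eqref{eq:marg} gives
\begin{equation}\label{eq:tuples}
\sum_{\td} y(\ta\tc,\tb\td) = y(\ta,\tb) = \sum_{\tc} y(\ta\tc,\tb\td)
\end{equation}
whenever $\ta\tc$ has length at most $k$ in the Sherali--Adams case, or at most $2t-1$ in the Lasserre case. Here $\ta$ and $\tb$ may be empty, and then $y(\ta,\tb) = 1$.

Given $t$ and a solution $y$ defined on all sets of size at most $2t$, define matrices $X$ and $M$ by
\begin{equation}\label{eq:XM}
X(\ta\ta',\tb\tb') \coloneqq y(\ta\ta',\tb\tb') \eqqcolon M\big((\ta,\tb),(\ta',\tb')\big)
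\end{equation}
for $\ta,\ta' \in V(G)^t$ and $\tb,\tb' \in V(H)^t$. Thus $X$ has rows $V(G)^{2t}$ and columns $V(H)^{2t}$, while $M$ is symmetric with rows and columns $V(G)^t \times V(H)^t$.

\section{From Sherali--Adams to Lasserre}\label{sec:upper}

In this section we prove Theorem~\ref{thm:least}. The first step is that Sherali--Adams solutions can be composed, just like isomorphisms.

\begin{lemma}\label{lem:compose}
Let $y$ and $z$ be level-$k$ Sherali--Adams solutions for $(G,H)$ and $(H,K)$, respectively. Then
\[
w(\ta,\tc) \coloneqq \sum_{\tb \in V(H)^\ell} y(\ta,\tb)\, z(\tb,\tc) \qquad (0 \leq \ell \leq k,\ \ta \in V(G)^\ell,\ \tc \in V(K)^\ell)
\]
defines a level-$k$ Sherali--Adams solution for $(G,K)$.
\end{lemma}
\begin{proof}
The sum is invariant under permuting the coordinates of $\ta$ and $\tc$ simultaneously. If $a_ic_i = a_jc_j$ with $i \neq j$, then by \eqref{eq:zero} only tuples with $b_i = b_j$ contribute, so deleting coordinate $j$ does not change the sum. Hence $w(\ta,\tc)$ depends only on the set $\{a_1c_1,\dots,a_\ell c_\ell\}$.

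Non-negativity and \eqref{eq:one} are clear, and \eqref{eq:zero} holds because partial isomorphisms compose. For $\ell < k$ and $g \in V(G)$, applying \eqref{eq:marg} first to $z$ and then to $y$ gives
\[
\sum_{u \in V(K)} w(\ta g, \tc u) = \sum_{\tb}\sum_{h \in V(H)} y(\ta g,\tb h)\, z(\tb,\tc) = w(\ta,\tc).
\]
The other half of \eqref{eq:marg} is symmetric.
\end{proof}

For the rest of the section, let $y$ be as in Theorem~\ref{thm:least}; it exists by compactness. Let $X$ and $M$ be as in \eqref{eq:XM}, so that the quantity minimised by $y$ is $\|X\|^2$. Put $P \coloneqq XX^T$.

\begin{lemma}\label{lem:columns}
If $X(\tp,\tq) > 0$, then $X(\tu,\tq) = P(\tu,\tp)$ for all $\tu \in V(G)^{2t}$.
\end{lemma}
\begin{proof}
Reversing all pairs turns $y$ into a solution for $(H,G)$ with matrix $X^T$. By Lemma~\ref{lem:compose}, $XX^TX = PX$ is therefore the matrix of a level-$3t$ solution for $(G,H)$. By convexity, so is $X + \varepsilon(PX - X)$ for $0 \leq \varepsilon \leq 1$. As $\|X\|$ is minimal, $\langle X, PX - X\rangle \geq 0$, that is, $\tr P \leq \tr P^2$.

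By \eqref{eq:tuples}, all rows and columns of $X$ sum to one. Expanding the square thus gives
\[
\sum_{\tu,\tp,\tq} X(\tp,\tq)\big(P(\tu,\tp) - X(\tu,\tq)\big)^2 = \|P\|^2 - 2\langle PX, X\rangle + \|X\|^2 = \tr P - \tr P^2 \leq 0.
\]
All summands on the left are non-negative, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Only $M_t(y) \succeq 0$ has to be shown. Below, $\ta,\ta',\tc,\te$ range over $V(G)^t$ and $\tb,\tb',\td$ over $V(H)^t$. The matrix $Z$ given by
\[
Z(\ta,\te) \coloneqq \sum_{\tc} P(\ta\tc,\te\tc)
\]
is a sum of principal submatrices of $P = XX^T$, one for each $\tc$. Hence $Z \succeq 0$.

If $y(\te\tc\ta',\tb\td\tb') > 0$, then $X(\te\tc,\tb\td) > 0$ by \eqref{eq:tuples} and non-negativity, and so $y(\ta\tc,\tb\td) = P(\ta\tc,\te\tc)$ by Lemma~\ref{lem:columns}. This justifies the third equality below. The second and fourth are \eqref{eq:tuples} for tuples of length $3t$.
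\begin{align*}
M^2\big((\ta,\tb),(\ta',\tb')\big)
&= \sum_{\tc,\td} y(\ta\tc,\tb\td)\, y(\tc\ta',\td\tb') \\
&= \sum_{\tc,\td,\te} y(\ta\tc,\tb\td)\, y(\te\tc\ta',\tb\td\tb') \\
&= \sum_{\tc,\td,\te} P(\ta\tc,\te\tc)\, y(\te\tc\ta',\tb\td\tb') \\
&= \sum_{\te} Z(\ta,\te)\, y(\te\ta',\tb\tb').
\end{align*}
In other words, $M^2 = (Z \otimes \id)M$. By Lemma~\ref{lem:psd}, $M \succeq 0$.

It remains to pass from tuples to sets. Let $v_{\ta,\tb}$ be Gram vectors for $M$. For every set $I$ with $1 \leq |I| \leq t$, write $I = \{a_1b_1,\dots,a_tb_t\}$, repeating pairs if necessary, and put $v_I \coloneqq v_{\ta,\tb}$. Put $v_\emptyset \coloneqq \sum_{\tb} v_{\ta,\tb}$ for an arbitrary fixed $\ta$. Then $\langle v_I, v_J\rangle = y_{I \cup J}$, by definition if $I$ and $J$ are non-empty and by \eqref{eq:tuples} otherwise. So $M_t(y)$ is a Gram matrix.
\end{proof}

\section{Cliques and the Lower Bound}\label{sec:lower}

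The last assertion of Theorem~\ref{thm:main} is a consequence of the next two theorems.

\begin{theorem}\label{thm:count}
If $G \Las{t} H$, then $G$ and $H$ have the same number of cliques of size $3t$.
\end{theorem}

\begin{theorem}\label{thm:cfi}
For every $k \geq 3$, there are graphs $G$ and $H$ with $G \SA{k-1} H$ such that $G$ has a clique of size $k$ and $H$ does not.
\end{theorem}

\subsection{Counting Cliques with Lasserre}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $y$ be a level-$t$ Lasserre solution and let $v_I$ be Gram vectors for $M_t(y)$. For $t$-tuples $\ta$ and $\tb$, put $v_{\ta,\tb} \coloneqq v_{\{a_1b_1,\dots,a_tb_t\}}$. These are Gram vectors for the matrix $M$ in \eqref{eq:XM}, so $M \succeq 0$.

We first compute some sums of entries of $M$, as in~\cite{RS24}. For fixed $\ta$, the vectors $v_{\ta,\tb}$ are pairwise orthogonal by \eqref{eq:zero}, and $\|v_{\ta,\tb}\|^2 = \langle v_{\ta,\tb}, v_\emptyset\rangle = y(\ta,\tb)$. Since $t \leq 2t-1$, \eqref{eq:tuples} gives $\sum_{\tb} y(\ta,\tb) = 1$. Hence $\|v_\emptyset - \sum_{\tb} v_{\ta,\tb}\|^2 = 1 - 2 + 1 = 0$. It follows that
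\begin{equation}\label{eq:sums}
\sum_{\tb,\tb'} y(\ta\ta',\tb\tb') = \|v_\emptyset\|^2 = 1
\qquad\text{and}\qquad
\sum_{\tb} y(\ta\ta',\tb\tb) = \delta_{\ta,\ta'},
\end{equation}
where the second equation uses \eqref{eq:zero} if $\ta \neq \ta'$. The same holds with $G$ and $H$ exchanged. The second equation and its counterpart say that, for all square matrices $C$ on $V(G)^t$ and $C'$ on $V(H)^t$,
\begin{equation}\label{eq:trace}
\tr\big(M(C \otimes \id)\big) = \tr C
\qquad\text{and}\qquad
\tr\big(M(\id \otimes C')\big) = \tr C'.
\end{equation}

Let $A(\ta,\ta') \coloneqq 1$ if the $2t$ entries of $\ta\ta'$ are pairwise adjacent in $G$, and $A(\ta,\ta') \coloneqq 0$ otherwise. Define $B$ likewise for $H$. Both matrices are symmetric, and $\tr A^3$ and $\tr B^3$ are $(3t)!$ times the numbers of $3t$-cliques in $G$ and $H$. By \eqref{eq:zero}, $A(\ta,\ta') = B(\tb,\tb')$ whenever $y(\ta\ta',\tb\tb') \neq 0$. With the first equation in \eqref{eq:sums} and its counterpart, this yields
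\[
\tr\big(M(A \otimes B)\big) = \sum_{\ta,\ta',\tb,\tb'} y(\ta\ta',\tb\tb')\, A(\ta,\ta')\, B(\tb,\tb') = \tr A^2 = \tr B^2.
\]
Hence, by \eqref{eq:trace}, the matrix $D \coloneqq A \otimes \id - \id \otimes B$ satisfies
\[
\|M^{1/2}D\|^2 = \tr(MD^2) = \tr A^2 - 2\tr\big(M(A \otimes B)\big) + \tr B^2 = 0.
\]
So $MD = 0$. Using \eqref{eq:trace} once more,
\[
\tr A^3 - \tr B^3 = \tr\big(MD\,(A^2 \otimes \id + A \otimes B + \id \otimes B^2)\big) = 0. \qedhere
\]
\end{proof}

\subsection{Hiding Cliques from Sherali--Adams}

\begin{proof}[Proof of Theorem~\ref{thm:cfi}]
Let $\Gamma$ be the graph whose vertices are the pairs $(i,S)$ with $i \in [k]$ and $S \subseteq [k] \setminus \{i\}$. Call $i$ the \emph{head} of $(i,S)$. Vertices $(i,S)$ and $(j,T)$ are adjacent if $i \neq j$ and $j \in S \Leftrightarrow i \in T$. Let $G$ be the subgraph induced by the vertices with $|S|$ even. Let $H$ be the subgraph induced by the vertices with $|S|$ odd if $i = 1$, and $|S|$ even if $i \neq 1$.

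The vertices $(i,\emptyset)$ form a $k$-clique in $G$. A $k$-clique in $H$ would consist of vertices $(1,S_1),\dots,(k,S_k)$, where the $S_i$ are the neighbourhoods of a graph on $[k]$. That graph would have exactly one vertex of odd degree, which is impossible.

Every graph $F$ on $[k]$ gives a head-preserving automorphism
\[
\tau_F \colon (i,S) \mapsto (i, S \mathbin{\triangle} N_F(i))
\]
of $\Gamma$, where $N_F(i)$ is the neighbourhood of $i$ in $F$. For $w \in [k]$, let $\mathcal{F}_w$ be the set of graphs on $[k]$ whose set of odd-degree vertices is $\{1\} \mathbin{\triangle} \{w\}$. We use two facts, both immediate from this definition.
\begin{enumerate}
\item[(a)] For $w \neq w'$, toggling the edge $ww'$ is a bijection $\mathcal{F}_w \to \mathcal{F}_{w'}$ that does not change $\tau_F$ on vertices with heads outside $\{w,w'\}$. As $\mathcal{F}_1$ contains the edgeless graph, no $\mathcal{F}_w$ is empty.
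\item[(b)] For $F \in \mathcal{F}_w$ and $i \neq w$, the map $\tau_F$ sends the vertices of $G$ with head $i$ bijectively to the vertices of $H$ with head $i$.
\end{enumerate}
Call $w$ \emph{free} for $I \subseteq V(G) \times V(H)$ if $w$ is not the head of $g$ for any $gh \in I$. For $|I| \leq k-1$, choose a free $w$, draw $F \in \mathcal{F}_w$ uniformly at random, and put
\[
y_I \coloneqq \Pr\big[\tau_F(g) = h \text{ for all } gh \in I\big].
\]
By (a), this does not depend on the choice of $w$. Non-negativity and \eqref{eq:one} are clear, and \eqref{eq:zero} holds because $G$ and $H$ are induced subgraphs of $\Gamma$.

For \eqref{eq:marg}, let $|I| \leq k-2$. If $g$ and $h$ have different heads, then $y_{I \cup \{gh\}} = 0$. So fix $i \in [k]$ and consider only vertices $g$ and $h$ with head $i$. Some $w \neq i$ is free for $I$, and hence for all the sets $I \cup \{gh\}$. By (b), for $F \in \mathcal{F}_w$, the events $\tau_F(g) = h$ partition the probability space, both when $g$ is fixed and $h$ varies and when $h$ is fixed and $g$ varies. This gives \eqref{eq:marg}, so $G \SA{k-1} H$.
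\end{proof}

All parts of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first implication follows from Theorem~\ref{thm:least}. For the second, let $y$ be a level-$t$ Lasserre solution. The $y_I$ with $|I| \leq t$ are the diagonal entries of $M_t(y)$ and thus non-negative. As $t-1 \leq 2t-2$, they form a level-$t$ Sherali--Adams solution. Finally, the graphs of Theorem~\ref{thm:cfi} for $k = 3t$ satisfy $G \SA{3t-1} H$, and $G \not\Las{t} H$ by Theorem~\ref{thm:count}.
\end{proof}

\section{Conclusion}

The factor three between the two hierarchies comes from matrix multiplication on $t$-tuples. Three such tuples suffice to square the moment matrix, which gives the upper bound, and three occur in $\tr A^3$, which gives the lower bound. In particular, whenever level $3t$ of Sherali--Adams is feasible, a level-$t$ Lasserre solution is obtained by minimising a convex quadratic function over the Sherali--Adams polytope. The question from~\cite{RS24} of whether the second implication in Theorem~\ref{thm:main} is tight is not addressed by our arguments.

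\begin{thebibliography}{99}
\small

\bibitem{AF23} A.~Atserias and J.~Fijalkow. Definable ellipsoid method, sums-of-squares proofs, and the graph isomorphism problem. \emph{SIAM J. Comput.} 52(5), 2023. arXiv:1802.02388.

\bibitem{AM13} A.~Atserias and E.~Maneva. Sherali--Adams relaxations and indistinguishability in counting logics. \emph{SIAM J. Comput.} 42(1):112--137, 2013.

\bibitem{CFI92} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12(4):389--410, 1992.

\bibitem{Dvo10} Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory} 64(4):330--342, 2010.

\bibitem{Fur17} M.~F\"urer. On the combinatorial power of the Weisfeiler--Lehman algorithm. 2017. arXiv:1704.01023.

\bibitem{GO15} M.~Grohe and M.~Otto. Pebble games and linear equations. \emph{J. Symb. Log.} 80(3):797--844, 2015.

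\bibitem{GRS25} M.~Grohe, G.~Rattan, and T.~Seppelt. Homomorphism tensors and linear equations. \emph{Advances in Combinatorics} 2025:4. arXiv:2111.11313.

\bibitem{Las01} J.~B.~Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.} 11(3):796--817, 2001.

\bibitem{Lau03} M.~Laurent. A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0--1 programming. \emph{Math. Oper. Res.} 28(3):470--496, 2003.

\bibitem{Mal14} P.~N.~Malkin. Sherali--Adams relaxations of graph isomorphism polytopes. \emph{Discrete Optim.} 12:73--97, 2014.

\bibitem{MRV20} L.~Man\v{c}inska, D.~E.~Roberson, and A.~Varvitsiotis. Graph isomorphism: Physical resources, optimization models, and algebraic characterizations. 2020. arXiv:2004.10893.

\bibitem{Neu24} D.~Neuen. Homomorphism-distinguishing closedness for graphs of bounded treewidth. In \emph{STACS}, 2024.

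\bibitem{OWWZ14} R.~O'Donnell, J.~Wright, C.~Wu, and Y.~Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. In \emph{SODA}, pages 1659--1677, 2014.

\bibitem{Rob22} D.~E.~Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. 2022. arXiv:2206.10321.

\bibitem{RS24} D.~E.~Roberson and T.~Seppelt. Lasserre hierarchy for graph isomorphism and homomorphism indistinguishability. \emph{TheoretiCS} 3, Article 20, 2024. arXiv:2302.10538.

\bibitem{SA90} H.~D.~Sherali and W.~P.~Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.} 3(3):411--430, 1990.

\bibitem{SSC14} A.~Snook, G.~Schoenebeck, and P.~Codenotti. Graph isomorphism and the Lasserre hierarchy. 2014. arXiv:1401.0758.

\bibitem{Tin86} G.~Tinhofer. Graph isomorphism and theorems of Birkhoff type. \emph{Computing} 36:285--300, 1986.

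\end{thebibliography}

\end{document}
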